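\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cip}{\mbox{\,$\perp\!\!\!\perp$\,}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Markov Properties of Exchangeable Networks\\ under Subsampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the Markov properties of exchangeable random networks are compatible with passing to subnetworks. Lauritzen, Rinaldo and Sadeghi proved that an infinitely extendable network in the bidirected Kneser model is Erd\H{o}s--R\'enyi. We give the sharp finite form of this result: on $n$ nodes, the largest total variation distance between a $k$-node subnetwork and the Erd\H{o}s--R\'enyi distribution is $\min\{1,\sqrt{2^k/n}\}$ up to absolute constants, for all $5\le k\le n$. For positive undirected models we show that independence is forced exactly by two consecutive network sizes in the Kneser case, and by three, but not always by two, in the Frank--Strauss case. Finally we drop positivity and find all consistent Frank--Strauss Markov networks. Up to complementation they are the Erd\H{o}s--R\'enyi networks, the partitions into at most two cliques, and the mixtures of an Ewens partition with the complete network. Thus four Markov structures are consistent, and not three.\\

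\noindent\textbf{Keywords:} bidirected Markov property, Ewens sampling formula, finite exchangeability, Kneser graph, Markov random graph, projectivity, quasirandomness.
\end{abstract}

\section{Introduction}

A network model is often fitted to a subset of the nodes of a population. Conclusions then carry over to the population only if the assumptions of the model are compatible with subsampling. Two assumptions are particularly common. One is exchangeability of the nodes. The other, which goes back to \citet{FS}, is a Markov property for the ties.

\citet{LRS}, henceforth LRS, showed that exchangeability leaves room for six graphical Markov structures: the empty graph, the complete graph, and the undirected and bidirected versions of the incidence graph and of its complement, the Kneser graph. Their main conclusion on subsampling is that only the empty graph, the bidirected incidence graph and the complete graph give consistent systems. To exclude the bidirected Kneser graph they prove, in their Proposition~7, that an infinitely extendable network with this Markov property is Erd\H{o}s--R\'enyi. For the two undirected graphs they state the same conclusion without proof.

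Since then, \citet{Sad} has given conditions for faithfulness to each of the six graphs at a fixed network size. \citet{LRS2} have given a finite de Finetti theorem for networks. Combined with the usual counting lemma for quasirandom graphs \citep{CGW,Lov}, it leads to an approximate version of Proposition~7, with an error of order $n^{-1/4}$ for subnetworks of a fixed size. On the undirected side, \citet{SR} had shown that star and triangle models are not projective. Their result concerns a whole exponential family with the same parameter at every size. It does not decide which individual distributions are consistent when the parameters may change with the size.

In this article we sharpen the conclusion of LRS for each of the three excluded structures. The results are these.
\begin{itemize}
\item In the bidirected Kneser model on $n$ nodes, with no extendability assumed, the largest total variation distance between a $k$-node subnetwork and the Erd\H{o}s--R\'enyi distribution has order $\min\{1,\sqrt{2^k/n}\}$, uniformly in $5\le k\le n$ (Theorem~\ref{thm:bi}). Proposition~7 of LRS is the limit $n\to\infty$.
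\item For strictly positive distributions, the assertion of LRS on the undirected graphs is correct, and infinite extendability can be replaced by one extra node for the Kneser graph and two for the incidence graph (Theorem~\ref{thm:pos}). In the latter case one node is not always enough.
\item Without positivity the assertion fails for the undirected incidence graph. We list all consistent networks with this Markov property (Theorem~\ref{thm:class}). The main new family is given by the Ewens sampling formula.
\end{itemize}

Several ingredients have antecedents. Control of a network through its four-cycles is the idea of \citet{DF}, \citet{CGW} and LRS, and \citet{BBCN} count subgraphs of logarithmic size under uniform bounds on degrees and codegrees. Our extremal construction uses the switching of \citet{Sei} and quadratic forms over $\Ftwo$, whose atypical clique counts were exploited by \citet{Tho}. The Ewens formula has been characterized among partitions by a deletion property \citep{Kin,GHP}, and \citet{HBS} discuss a related independence property of product-form partition models. In Theorem~\ref{thm:class} the partition structure is part of the conclusion.

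Section~\ref{sec:prelim} fixes notation and restates the Markov properties. Sections~\ref{sec:bi}, \ref{sec:pos} and~\ref{sec:class} prove the three theorems in turn, and Section~\ref{sec:disc} mentions what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Networks and dependence graphs}

A \emph{dyad} is an unordered pair $ij$ of distinct nodes. A \emph{random network} is a family $X=(X_{ij})$ of binary variables indexed by the dyads, and $ij$ is a \emph{tie} if $X_{ij}=1$. The nodeset is $[n]=\{1,\dots,n\}$ or $\mathbb N$. The network is \emph{exchangeable} if its distribution is invariant under finite permutations of the nodes. Its \emph{complement} is $(1-X_{ij})$; complementation preserves exchangeability and all Markov properties.

We write $X[A]$ for the subnetwork induced by $A$, and $X[A,B]$ for the variables of the dyads between disjoint sets $A$ and $B$. The distribution of the subnetwork on $[k]$ is $P_k$. The Erd\H{o}s--R\'enyi distribution on $[k]$ with tie probability $p\in[0,1]$ is $Q_{k,p}$. For a network $x$, let $d_v=d_v(x)$ be the degree of $v$, $T(x)$ the number of triangles, and $m_k(x)$ the number of sets of $k$ disjoint ties, with $m_0=1$. We write $x+ij$ for adding a tie and $x-v$ for deleting a node.

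The \emph{incidence graph} $L(n)$ has the dyads of $[n]$ as vertices, two being adjacent when they share a node. Its complement $L^c(n)$ is the \emph{Kneser graph}, and $L^c_\leftrightarrow(n)$ denotes the bidirected version of the latter. As in LRS, ``Markov'' means globally Markov. For an undirected graph this requires $X_A\cip X_B\mid X_S$ whenever $S$ separates $A$ from $B$. For a bidirected graph it requires the same whenever the complement of $A\cup B\cup S$ separates $A$ from $B$.

\subsection{The Markov properties in explicit form}

Say that two disjoint sets of dyads are \emph{crossing} if each dyad of one shares a node with each dyad of the other.

\begin{lemma}\label{lem:explicit}
Let $X$ be a random network on $[n]$.
\begin{enumerate}[\rm(a)]
\item $X$ is Markov with respect to $L(n)$ if and only if, for every partition $[n]=A\cup B$,
\begin{equation}\label{eq:cut}
X[A]\cip X[B]\mid X[A,B].
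\end{equation}
\item $X$ is Markov with respect to $L^c_\leftrightarrow(n)$ if and only if $X_A\cip X_B$ for all crossing sets $A,B$ of dyads.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are instances of the Markov property. For the converse in (a), let $S$ separate $D_1$ from $D_2$. Delete the dyads of $S$ from the complete network, let $A$ be the union of the components that contain a dyad of $D_1$, and let $B=[n]\setminus A$. Then $S$ contains all dyads between $A$ and $B$, while $D_1$ lies within $A$ and $D_2$ within $B$. So \eqref{eq:cut} gives $X_{D_1}\cip X_{D_2}\mid X_S$ by weak union and decomposition. In (b), a separation statement for $A,B,S$ allows us to split $S=S_1\cup S_2$ so that $A\cup S_1$ and $B\cup S_2$ are crossing, and weak union applies again.
\end{proof}

The \emph{local} Markov property for $L(n)$ is \eqref{eq:cut} restricted to $|A|=2$. For any undirected graph, the local or global Markov property implies
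\begin{equation}\label{eq:pair}
P_n(x+e)\,P_n(x+e')=P_n(x)\,P_n(x+e+e')
\end{equation}
whenever $e,e'$ are non-adjacent vertices of the graph and are not ties of $x$. The next lemma is the Hammersley--Clifford factorization, as used by \citet{FS} and LRS. We include the argument because we also need it for a restricted support. Throughout, $0^0=1$.

\begin{lemma}\label{lem:HC}
Let $P_n$ be exchangeable.
\begin{enumerate}[\rm(a)]
\item Suppose that \eqref{eq:pair} holds for $L(n)$, and that the support of $P_n$ consists either of all networks or of all triangle-free networks. Then, for some $\gamma\ge0$ and some positive function $g$,
\begin{equation}\label{eq:FS}
P_n(x)=\gamma^{T(x)}\prod_v g(d_v).
\end{equation}
\item If $P_n$ is positive and \eqref{eq:pair} holds for $L^c(n)$, then $\log P_n(x)=\sum_k\nu_km_k(x)$ for some reals $\nu_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The support is closed under deletion of ties. M\"obius inversion therefore gives $\log P_n(x)=\sum_{B\subseteq x}\nu_B$ on the support, where $\nu_B=\sum_{y\subseteq B}(-1)^{|B\setminus y|}\log P_n(y)$ depends only on the isomorphism class of $B$. By \eqref{eq:pair}, $\nu_B=0$ if $B$ contains two non-adjacent vertices of the dependence graph. In (b) only sets of disjoint dyads remain. In (a) only stars and triangles remain, and each star count is a sum over the nodes of a function of the degree. In the triangle-free case we take $\gamma=0$.
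\end{proof}

Conversely, every distribution of the form \eqref{eq:FS} satisfies \eqref{eq:cut}.

\section{The bidirected Kneser model on a finite nodeset}\label{sec:bi}

Let $\Delta(k,n)$ be the supremum of $\tv(P_k,Q_{k,p})$ over all exchangeable networks on $[n]$ that are Markov with respect to $L^c_\leftrightarrow(n)$, where $p=\Prob(X_{12}=1)$.

\subsection{An upper bound}

Fix such a network, with $0<p<1$ and $q=1-p$. Put $Y_{ij}=(X_{ij}-p)/\sqrt{pq}$ and $\rho=\E(Y_{12}Y_{34})$. By Lemma~\ref{lem:explicit}(b), the variables of the dyads at any one node are independent, and
\begin{equation}\label{eq:c4}
\E(Y_{12}Y_{23}Y_{34}Y_{14})=\rho^2 .
\end{equation}
The averages of $Y$ over two node-disjoint stars with $s$ dyads each have variance $1/s$ and covariance $\rho$. Hence
\begin{equation}\label{eq:rho}
|\rho|\le 1/(\lfloor n/2\rfloor-1).
\end{equation}
Let $a=n-1$, $b=n$, and $V_i=1+Y_{ai}Y_{bi}$ for $i\le N=n-2$. Thus $V_i$ equals $1/p$ if $X_{ai}=X_{bi}=1$, equals $1/q$ if $X_{ai}=X_{bi}=0$, and is zero otherwise.

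\begin{lemma}\label{lem:collision}
There is an absolute constant $n_0$ such that, if $n\ge n_0$, $n^{-1/2}\le p\le 1/2$ and $1\le j\le\log_2n$, then $\E(V_1\cdots V_j)\le 1+7\cdot2^j/n$.
\end{lemma}

\begin{proof}
Let $\bar V$ be the average of $V_1,\dots,V_N$. These variables are exchangeable and non-negative, so Maclaurin's inequality for elementary symmetric means gives $\E(V_1\cdots V_j)\le\E\bar V^j$. Each $V_i$ has mean and variance $1$. By \eqref{eq:c4} and \eqref{eq:rho}, $\Var\bar V\le 1/N+\rho^2\le2/n$ for large $n$. Consider
\[
\phi(t)=t^j-1-j(t-1)=(t-1)^2\sum_{i=0}^{j-2}(j-1-i)t^i ,
\]
and put $t_0=2+2/j$. The sum is non-decreasing for $t\ge0$, so $\phi(t)\le t_0^j(t-1)^2\le \ee\,2^j(t-1)^2$ on $[0,t_0]$. For $t>t_0$ we have $\phi(t)\le t^j$. Therefore
\begin{equation}\label{eq:split}
\E\bar V^j-1=\E\phi(\bar V)\le 2\ee\,2^j/n+\E(\bar V^j;\,\bar V>t_0).
\end{equation}

To bound the last term, let $B=\sum_{i\le N}X_{ai}$, which is binomial, and let $W=B/(Np)-1$. Then
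\[
\bar V\le \frac{B}{Np}+\frac{N-B}{Nq}=2+(1-p/q)W .
\]
On $\{\bar V>t_0\}$ we thus have $W>2/j$ and $\bar V^j\le2^j\ee^{jW/2}$. Put $u=\sqrt{Np}$. For large $n$ we have $u\ge n^{1/4}/2\ge j$. Hence $jW/2\le uW+1-2u/j$ when $W>2/j$, and
\[
\E\,\ee^{uW}\le\exp\{u^2(\ee^{1/u}-1-1/u)\}\le \ee .
\]
The last term of \eqref{eq:split} is therefore at most $2^j\exp(2-n^{1/4}/\log_2n)$, which is at most $2^j/n$ for large $n$. Finally $2\ee+1<7$.
\end{proof}

\begin{prop}\label{prop:upper}
For all sufficiently large $n$ and all $k\le n$, $\Delta(k,n)\le4\sqrt{2^k/n}$.
\end{prop}

\begin{proof}
We may assume $2^k\le n$ and, by complementation, $p\le1/2$. Both $P_k$ and $Q_{k,p}$ give mass at least $1-\binom k2p$ to the empty network. As $\binom k2\le2\cdot2^{k/2}$, this settles the case $p<n^{-1/2}$.

Otherwise fix $1\le j<k$. For $v>j$ let $R_v=(X_{v1},\dots,X_{vj})$. Each $R_v$ has the distribution $\pi$ of $j$ independent Bernoulli$(p)$ variables. Let $\hat\pi$ be the empirical distribution of $R_{j+1},\dots,R_n$. Since $1\{R_a=R_b\}/\pi(R_a)=V_1\cdots V_j$, Lemma~\ref{lem:collision} gives
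\[
\E\sum_r\frac{\{\hat\pi(r)-\pi(r)\}^2}{\pi(r)}
=\frac{2^j}{n-j}+\Bigl(1-\frac1{n-j}\Bigr)\E(V_1\cdots V_j)-1\le\frac{9\cdot2^j}{n}.
\]
By Cauchy--Schwarz, $\E\,\tv(\hat\pi,\pi)\le\frac32\sqrt{2^j/n}$. By exchangeability, the conditional distribution of $R_{j+1}$ given the subnetwork on $[j]$ is the conditional expectation of $\hat\pi$. Convexity and the triangle inequality now yield
\[
\tv(P_{j+1},Q_{j+1,p})\le\tv(P_j,Q_{j,p})+\tfrac32\sqrt{2^j/n}.
\]
Summing over $j<k$ proves the bound.
\end{proof}

\subsection{A matching construction}

For a set $H$ of dyads let $\chi_H(x)=\prod_{ij\in H}(-1)^{x_{ij}}$, and let $\hat P(H)$ be its mean under a distribution $P$. The $\chi_H$ are orthonormal under $Q_{k,1/2}$, and the density of $P_k$ with respect to $Q_{k,1/2}$ is $\sum_H\hat P(H)\chi_H$. Norms below refer to $Q_{k,1/2}$.

Call $H$ \emph{even} if $|H|$ and all degrees of $H$ are even. If $X$ has distribution $P$, let $\sigma P$ be the distribution of $X_{ij}+\zeta_0+\zeta_i+\zeta_j \pmod 2$, where $\zeta_0,\dots,\zeta_n$ are independent uniform bits, independent of $X$. The map $\sigma$ keeps $\hat P(H)$ for even $H$ and replaces it by zero for all other $H$. We write $C_4$ for a four-cycle.

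\begin{lemma}\label{lem:switch}
If $P$ is exchangeable on $[n]$ and $\hat P(C_4)=0$, then $\sigma P$ is exchangeable and Markov with respect to $L^c_\leftrightarrow(n)$, with tie probability $1/2$.
\end{lemma}

\begin{proof}
Only the Markov property needs proof. Subsets of crossing sets are crossing, so it suffices to show that $\widehat{\sigma P}(A\cup B)$ and $\widehat{\sigma P}(A)\,\widehat{\sigma P}(B)$ both vanish for non-empty crossing $A,B$.

If each of $A$ and $B$ contains two disjoint dyads, then $A\cup B$ involves only four nodes. The non-empty even sets on four nodes are the four-cycles, so all three coefficients vanish. Otherwise we may assume that the dyads of $A$ pairwise meet. Then each of $A$ and $A\cup B$ contains a dyad $ij$ that meets all its other dyads. Such a set is not even. Indeed, if all its degrees are even, every node other than $i,j$ has degree $0$ or $2$, and so the number of dyads is odd.
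\end{proof}

Let $K_S$ be the set of all dyads within $S$.

\begin{lemma}\label{lem:cliques}
If $F=\sum_Sa_S\chi_{K_S}$, with real coefficients and the sum over sets $S\subseteq[k]$ of size at least $5$, then $\|F\|_1\ge\|F\|_2/\sqrt3$.
\end{lemma}

\begin{proof}
Suppose that $S_1,\dots,S_4$ have size at least $5$ and that every dyad lies in an even number of them. We claim that two of the sets coincide. Let $y_i\in\Ftwo^4$ record which sets contain node $i$, so that $y_i\cdot y_j=0$ for $i\ne j$. If some $y_i$ has weight two, say $y_i=(1,1,0,0)$, then $S_1=S_2$. If none has weight two and one has weight four, all weights are $0$ or $4$, and all four sets coincide. Otherwise the non-zero $y_i$ have odd weight. They are then orthonormal, so there are at most four of them, contrary to $|S_1|\ge5$.

When two of the sets coincide, so do the other two. Hence $\|F\|_4^4\le3\|F\|_2^4$, and H\"older's inequality $\|F\|_2^3\le\|F\|_1\|F\|_4^2$ gives the result.
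\end{proof}

\begin{theorem}\label{thm:bi}
There are absolute constants $c,C>0$ such that, for all $5\le k\le n$,
\[
c\min\bigl\{1,\sqrt{2^k/n}\bigr\}\le\Delta(k,n)\le C\min\bigl\{1,\sqrt{2^k/n}\bigr\}.
\]
\end{theorem}

\begin{proof}
The upper bound follows from Proposition~\ref{prop:upper}, with $C$ enlarged to cover small $n$. For the lower bound let $m=4^l$ be the least power of $4$ with $m\ge\max\{n,10^6\,2^k\}$. Put $\epsilon=2^{-l}$ and $\delta=\sqrt{2^k/m}$. Then
\[
\tfrac12\min\bigl\{10^{-3},\sqrt{2^k/n}\bigr\}\le\delta\le10^{-3},
\]
and it suffices to show $\Delta(k,n)\ge\delta/400$.

\emph{Three networks.} Give each node $i\in[n]$ a label $z_i=(u_i,v_i)\in\Ftwo^l\times\Ftwo^l$, and write $\langle z_i,z_j\rangle=u_i\cdot v_j+u_j\cdot v_i$. Let $P^0$ and $P^-$ be the distributions of $X_{ij}=\langle z_i,z_j\rangle$ when the labels are drawn uniformly with and without replacement, respectively. For $P^+$, draw the labels with replacement, draw independent uniform colours $c_i\in\mathbb Z/3\mathbb Z$, and put
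\[
X_{ij}=\langle z_i,z_j\rangle+1\{c_j=c_i+1\}\,u_i\cdot v_i+1\{c_i=c_j+1\}\,u_j\cdot v_j\pmod 2.
\]
All three distributions are exchangeable.

Let $A(H)$ be the adjacency matrix of $H$ over $\Ftwo$. Let $A(H,c)$ agree with it off the diagonal, and have as its $i$th diagonal entry the parity of the number of $H$-neighbours of $i$ with colour $c_i+1$. For any matrix $A$, the mean of $(-1)^{\sum_{i,j}A_{ij}u_i\cdot v_j}$ over independent uniform labels is $\epsilon^{\rk A}$, as one sees by averaging first over the $u_i$. Thus
\begin{equation}\label{eq:rank}
\hat P^0(H)=\epsilon^{\rk A(H)},\qquad \hat P^+(H)=\E\,\epsilon^{\rk A(H,c)} .
\end{equation}
A symmetric matrix of rank one over $\Ftwo$ has the form $ss^\top$. So for non-empty $H$ we have $\rk A(H)\ge2$, and $\rk A(H,c)\ge2$ unless $H=K_S$ for some $S$.

\emph{Cancelling the four-cycle.} By \eqref{eq:rank}, $0<\hat P^+(C_4)\le1/m$. Under $P^-$, the cycle $1234$ has $\chi_{C_4}=f(z_2)f(z_4)$, where $f(z)=(-1)^{\langle z_1+z_3,z\rangle}$. The function $f$ sums to zero and $f(z_1)=f(z_3)$, so its sum over the other $m-2$ labels is $\pm2$. Hence
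\[
\hat P^-(C_4)=\frac{4-(m-2)}{(m-2)(m-3)}\le-\frac3{4m}.
\]
There is therefore $\lambda\in[3/7,1]$ with $\lambda\hat P^+(C_4)+(1-\lambda)\hat P^-(C_4)=0$. By Lemma~\ref{lem:switch}, the distribution $P=\sigma\{\lambda P^++(1-\lambda)P^-\}$ belongs to the bidirected Kneser model, with $p=1/2$.

\emph{The distance.} Let $P'$ be defined as $P$, with $P^0$ in place of $P^-$. Comparing sampling with and without replacement gives $2\tv(P_k,P'_k)\le k^2/m\le\delta^2$. A non-empty $K_S$ with $S\subseteq[k]$ is even exactly when $S$ belongs to
\[
\mathcal S=\{S\subseteq[k]:|S|\ge5,\ |S|\equiv1\pmod 4\}.
\]
Separating the terms of rank one in \eqref{eq:rank}, we write the density of $P'_k$ as
\[
1+\lambda\epsilon F+R,\qquad F=\sum_{S\in\mathcal S}a_S\chi_{K_S},\qquad a_S=\Prob\{\rk A(K_S,c)=1\}.
\]
Here $R$ is a convex combination of functions $\sum_H\epsilon^{\rk A_H}\chi_H$, in each of which the $A_H$ are distinct symmetric $k\times k$ matrices of rank at least two.

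There are at most $2^{kr}$ symmetric matrices of rank $r$. To see this, fix a basis matrix $M$ for each $r$-dimensional subspace. A symmetric matrix with that column space is $MGM^\top$ with $G$ invertible, and the $k\times r$ matrix $MG$ determines it. Consequently
\[
\|R\|_1\le\|R\|_2\le\Bigl(\sum_{r\ge2}2^{kr}\epsilon^{2r}\Bigr)^{1/2}\le\sqrt2\,\delta^2 .
\]

The matrix $A(K_S,c)$ has rank one if each colour occurs an odd number of times in $S$. For $S\in\mathcal S$ this has probability $(1-3^{1-|S|})/4$, so $a_S\ge1/5$. Also $|\mathcal S|\ge2^{k-5}$, because every subset of $[k]\setminus[5]$ becomes a member of $\mathcal S$ on adding between two and five nodes of $[5]$. Lemma~\ref{lem:cliques} gives $\epsilon\|F\|_1\ge\delta/(5\sqrt{96})\ge\delta/50$. Altogether
\[
2\tv(P_k,Q_{k,1/2})\ge\frac37\cdot\frac{\delta}{50}-3\delta^2\ge\frac{\delta}{200}.\qedhere
\]
\end{proof}

Thus the Markov property forces $k$-node subnetworks to be asymptotically Erd\H{o}s--R\'enyi precisely when $\log_2n-k\to\infty$. No finite $n$ forces exact independence, even on five nodes. The restriction $k\ge5$ is needed: $P_4$ is the product of three copies of the distribution of $(X_{12},X_{34})$, so $\Delta(4,n)=O(1/n)$ by \eqref{eq:rho}.

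\section{Undirected models at consecutive sizes}\label{sec:pos}

The undirected Markov properties are not inherited by subnetworks, so it is a real restriction to impose them on both $P_{n+1}$ and its marginal $P_n$. We first show that this removes the triangle parameter in \eqref{eq:FS}. Given $g$, let $\Lambda$ be the linear functional on polynomials of degree at most $n$ with $\Lambda(t^j)=g(j)$.

\begin{lemma}\label{lem:gamma}
Let $n\ge8$. Suppose that $P_{n+1}$ and $P_n$ have the form \eqref{eq:FS}, with parameters $(\gamma,g)$ and $(\gamma',h)$. Then $\gamma=\gamma'=1$, and for every network on $[n]$,
\begin{equation}\label{eq:Lambda}
\Lambda\Bigl(\prod_v\ell_{d_v}\Bigr)=1,\qquad\text{where }\ \ell_d(t)=\frac{g(d)+g(d+1)t}{h(d)} .
\end{equation}
\end{lemma}

\begin{proof}
Summing over the neighbourhood $S$ of node $n+1$ gives $P_n(x)=\gamma^{T(x)}\Lambda(f_x)$, where
\[
f_x(t)=\sum_{S\subseteq[n]}t^{|S|}\gamma^{m_1(x[S])}\prod_{v\in S}g(d_v+1)\prod_{v\notin S}g(d_v).
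\]
This polynomial is a product over the components of $x$. A cycle of length $s$ contributes $\tr M^s$, where
\[
M=\begin{pmatrix}g(2)&g(2)\\ g(3)t&\gamma g(3)t\end{pmatrix}.
\]
Let $x$ consist of two disjoint four-cycles and $y$ of one eight-cycle, each with $n-8$ isolated nodes. By \eqref{eq:FS}, $P_n(x)=P_n(y)$. Since $(\tr M^4)^2-\tr M^8=2(\det M)^4$, we obtain
\[
0=2\{g(2)g(3)(\gamma-1)\}^4\,\Lambda\bigl(t^4\{g(0)+g(1)t\}^{n-8}\bigr).
\]
The last factor is positive, so $\gamma=1$. Now $P_n(x)$ depends only on the degrees, and comparing two disjoint triangles with a six-cycle gives $\gamma'=1$. Equating the two expressions for $P_n(x)$ yields \eqref{eq:Lambda}.
\end{proof}

\begin{theorem}\label{thm:pos}
Let $P_{n+1}$ be exchangeable and strictly positive, with marginal $P_n$.
\begin{enumerate}[\rm(a)]
\item If $n\ge4$ and both are Markov with respect to the undirected Kneser graph, then both are Erd\H{o}s--R\'enyi.
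\item If $n\ge8$ is even and both are Markov with respect to the undirected incidence graph, then $P_n$ is Erd\H{o}s--R\'enyi.
\end{enumerate}
In particular, if $n\ge7$ and $P_n,P_{n+1},P_{n+2}$ are exchangeable, positive and Markov with respect to the undirected incidence graph, then $P_n$ is Erd\H{o}s--R\'enyi.
\end{theorem}

\begin{proof}
(a) Write $\log P_{n+1}=\sum_k\nu_km_k$. Put $\phi=\sum_{k\ge1}\nu_km_{k-1}$ and $\psi(t)=\log(1+\ee^t)$. Summing over the ties of node $n+1$ gives
\begin{equation}\label{eq:kneser}
\log P_n(x)=\sum_k\nu_km_k(x)+\sum_{v=1}^n\psi\{\phi(x-v)\}.
\end{equation}
Let $y$ be a network on $\{3,\dots,n-1\}$. Extend it to $x$ on $[n]$ by leaving $1$ and $n$ isolated and giving node $2$ the same neighbours as node $3$. Take the mixed second difference of \eqref{eq:kneser} at $x$ with respect to the dyads $12$ and $13$. It vanishes on the left by \eqref{eq:pair}. It also vanishes for each $m_k$ and for the terms $v=1,2,3$. For $v\ge4$, adding either dyad raises $\phi_v=\phi(x-v)$ by the same amount
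\[
\tau_v=\sum_{k\ge2}\nu_km_{k-2}(x-\{1,2,v\}),
\]
and adding both raises it by $2\tau_v$. Hence
\[
\sum_{v\ge4}\{\psi(\phi_v+2\tau_v)-2\psi(\phi_v+\tau_v)+\psi(\phi_v)\}=0 .
\]
As $\psi$ is strictly convex, every $\tau_v$ is zero. For $v=n$ this says that $\sum_{k\ge2}\nu_km_{k-2}(y)=0$. Letting $y$ consist of $0,1,\dots,\lfloor(n-3)/2\rfloor$ disjoint ties in turn, we find $\nu_k=0$ for $2\le k\le(n+1)/2$. So $P_{n+1}$ is Erd\H{o}s--R\'enyi.

(b) Lemmas~\ref{lem:HC} and~\ref{lem:gamma} give \eqref{eq:Lambda}. Put $r_d=g(d+1)/g(d)$. We first show that $r_0,\dots,r_{n-1}$ has period two, using the following observation. Suppose that $r_d\ne r_{d'}$, and that a linear functional $\Lambda'$ satisfies $\Lambda'(\ell_d^i\ell_{d'}^{s-i})=1$ for $0\le i\le s$. Then $\ell_d,\ell_{d'}$ are a basis of the polynomials of degree at most one. If $\varphi$ is the linear functional that equals $1$ on both, multilinearity gives
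\begin{equation}\label{eq:geom}
\Lambda'(t^j)=\varphi(1)^{s-j}\varphi(t)^j,\qquad 0\le j\le s .
\end{equation}

Let $1\le d\le n-4$. Every sequence of length $n$ with entries in $\{d,d+2\}$ is a degree sequence. Indeed its sum is even, and by the criterion of \citet{EG} it is then enough that
\[
s(d+2)\le s(s-1)+(n-s)\min\{d,s\},\qquad 1\le s\le n.
\]
This is clear for $s\le d$. For $s>d$ the difference of the two sides is $(s-d-1)(s-d-2)+nd-(d+1)(d+2)\ge0$. If $r_d\ne r_{d+2}$, then \eqref{eq:Lambda} and \eqref{eq:geom} make $g$ a geometric sequence, so that $r$ is constant, a contradiction. Thus $r_d=r_{d+2}$, and with $a=\sqrt{r_1r_2}$ we have
\begin{equation}\label{eq:period}
g(j+2)=a^2g(j)
\end{equation}
for $1\le j\le n-3$.

Suppose that $r_0\ne r_2$. Applying \eqref{eq:Lambda} to one cycle together with isolated nodes shows that the observation applies to $\Lambda'(f)=\Lambda(\ell_2^3f)$, with $s=n-3$. So the positive sequence $G(j)=\Lambda(\ell_2^3t^j)$ is geometric. By \eqref{eq:period}, $G(3)=a^2G(1)$, and hence
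\[
0=G(2)-a^2G(0)=\ell_2(0)^3\{g(2)-a^2g(0)\}.
\]
This gives $r_0=r_2$ after all. So \eqref{eq:period} holds for $j=0$. Complementation replaces $g(j)$ by $g(n-j)$, so it also holds for $j=n-2$.

It follows that $g(j)$ is proportional to $a^j\{1+b(-1)^j\}$ for some $|b|<1$. Put $p=a^2/(1+a^2)$, $\eta=1-2p$ and $\omega_v=(-1)^{d_v}$. The density of $P_{n+1}$ with respect to $Q_{n+1,p}$ is proportional to $\prod_v(1+b\omega_v)$. Averaging over the ties of node $n+1$ shows that the density of $P_n$ with respect to $Q_{n,p}$ is proportional to
\begin{equation}\label{eq:parity}
\prod_{v=1}^n(1+b\eta\omega_v)+b\prod_{v=1}^n(\eta+b\omega_v).
\end{equation}
Let $s=n/2$. At a network of $i$ disjoint ties, \eqref{eq:parity} equals $F_i=\alpha_1^{s-i}\beta_1^i+b\,\alpha_2^{s-i}\beta_2^i$, where
\[
\alpha_1=(1+b\eta)^2,\quad\beta_1=(1-b\eta)^2,\quad\alpha_2=(\eta+b)^2,\quad\beta_2=(\eta-b)^2 .
\]
By \eqref{eq:pair}, for $0\le i\le s-2$,
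\[
0=F_iF_{i+2}-F_{i+1}^2=b(\alpha_1\alpha_2)^{s-i-2}(\beta_1\beta_2)^i(\alpha_2\beta_1-\alpha_1\beta_2)^2 .
\]
If $b=0$ we are done. Otherwise $\alpha_2$ and $\beta_2$ are not both zero, so either $i=0$ or $i=s-2$ gives
\[
0=\alpha_2\beta_1-\alpha_1\beta_2=4b\eta(1-b^2)(1-\eta^2).
\]
Hence $\eta=0$. Since $\prod_v\omega_v=1$, the expression \eqref{eq:parity} is then constant.

The last assertion follows by applying (b) to whichever of $n$ and $n+1$ is even.
\end{proof}

\begin{example}
Part (b) fails for every odd $n\ge3$. Take $0<p<1/2$ and $b=-\eta$, and let $P_{n+1}$ have density proportional to $\prod_v(1+b\omega_v)$ with respect to $Q_{n+1,p}$. A network on an odd number of nodes has a node of even degree, so the second product in \eqref{eq:parity} vanishes. Thus $P_n$ has density proportional to $\prod_v(1-\eta^2\omega_v)$, and both distributions are positive and of the form \eqref{eq:FS}. But $P_n$ is not Erd\H{o}s--R\'enyi, since the probabilities of the empty network, one tie and one $2$-star are not in geometric progression.

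Part (a) fails for $n=3$. On four nodes, let the three pairs of disjoint dyads be independent copies of an exchangeable, correlated pair with positive distribution.
\end{example}

\section{Consistent systems for the undirected incidence graph}\label{sec:class}

LRS call a system of models strongly consistent if the model for each nodeset is exactly the set of marginals of the model for any larger one. By Kolmogorov's theorem, each member of such a system of exchangeable models on the finite subsets of $\mathbb N$ extends to an exchangeable network $X$ on $\mathbb N$ whose marginals $P_n$ all belong to the system. We now classify these networks for the undirected incidence graph, with no assumption of positivity. Throughout the section $X$ is exchangeable on $\mathbb N$.

\subsection{The possible supports}

Call a network $x$ on $n$ nodes \emph{possible} if $P_n(x)>0$. Induced subnetworks of possible networks are possible. We shall also \emph{clone} nodes: if $x$ is possible, $v$ is a node and $s\ge1$, then there is a possible network in which $v$ is replaced by $s$ nodes, each with the same ties to $x-v$ as $v$ had. Indeed, condition on the subnetwork $x-v$. The events that a further node has these ties form an infinite exchangeable sequence, with common probability $\kappa>0$. By de Finetti's theorem and Jensen's inequality, any $s$ of them occur together with probability at least $\kappa^s$. We have no control over the ties among the clones.

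A \emph{cluster network} is a disjoint union of complete networks, and we identify it with a partition of the nodes into \emph{blocks}. Equivalently, it has no induced $2$-star.

\begin{lemma}\label{lem:support}
Suppose that every $P_n$ is locally Markov with respect to $L(n)$, and that neither $X$ nor its complement is almost surely a cluster network. Then, after complementing if necessary, the possible networks are either all networks or all triangle-free networks.
\end{lemma}

\begin{proof}
By Ramsey's theorem, either all empty networks or all complete networks are possible, and we may assume the former. Let $\mathcal F$ be the class of all networks if the triangle is possible, and of all triangle-free networks otherwise. We must show that every member of $\mathcal F$ is possible.

\emph{Four nodes.} Apply \eqref{eq:pair} with $e=12$ and $e'=34$ to the six configurations of ties between $\{1,2\}$ and $\{3,4\}$. Naming each four-node network by the shape of its ties, we get
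\begin{align}
P_4(\text{tie})^2&=P_4(\text{empty})\,P_4(\text{matching}),\label{eq:f1}\\
P_4(\text{path})^2&=P_4(\text{matching})\,P_4(\text{cycle}),\label{eq:f2}\\
P_4(\text{2-star})^2&=P_4(\text{tie})\,P_4(\text{path}),\label{eq:f3}\\
P_4(\text{diamond})^2&=P_4(\text{cycle})\,P_4(\text{complete}),\label{eq:f4}\\
P_4(\text{paw})^2&=P_4(\text{path})\,P_4(\text{diamond}),\label{eq:f5}\\
P_4(\text{3-star})\,P_4(\text{triangle})&=P_4(\text{2-star})\,P_4(\text{paw}).\label{eq:f6}
\end{align}
Here the matching has two ties, the path three, the cycle four and the diamond five; the paw is a triangle with a pendant tie.

Since the complement of $X$ is not almost surely a cluster network, a tie together with an isolated node is possible. Cloning the isolated node and using \eqref{eq:f1} shows that the matching is possible. The complementary argument, with \eqref{eq:f4}, shows that the cycle is possible. Then \eqref{eq:f1}--\eqref{eq:f3} give the single tie, the path and the $2$-star. If the triangle is impossible, cloning one end of a tie gives the $3$-star. If it is possible, cloning one of its nodes gives the diamond or the complete network, and \eqref{eq:f4}--\eqref{eq:f6} give all remaining networks. So all members of $\mathcal F$ with at most four nodes are possible.

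\emph{Adding a tie.} The \emph{types} of a dyad $ij$ in $x$ are the pairs $(x_{iv},x_{jv})$ with $v\ne i,j$. Let $x$ be possible. Suppose that some possible network $y$ has a tie whose types include all types of $ij$ in $x$. We claim that $x+ij$ is possible. By deleting and cloning the other nodes of $y$, we obtain a possible network on the nodes of $x$ that has the tie $ij$ and agrees with $x$ on all dyads between $\{i,j\}$ and the rest. The claim follows from \eqref{eq:cut} with $A=\{i,j\}$.

In particular, $x+ij$ is possible if it belongs to $\mathcal F$ and $ij$ has at most two types: take for $y$ the subnetwork of $x+ij$ induced by $i$, $j$ and one node of each type. Start from the empty network on $[6]$ and add the ties $12,13,23,14,25$ in this order, omitting $13$ and $23$ in the triangle-free case. Each dyad has at most two types when it is added, so the resulting network $y$ is possible. Its tie $12$ has every type that a tie can have in a member of $\mathcal F$. Using this $y$ in the claim, we can build any member of $\mathcal F$ from an empty network, one tie at a time.
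\end{proof}

\subsection{Cluster networks and the Ewens formula}

For an exchangeable cluster network on $\mathbb N$, let $f(n_1,\dots,n_k)$ be the probability of a given partition of $n=\sum_in_i$ nodes with these block sizes. We write $1^k$ for $k$ singletons. The sampling formula of \citet{Ew}, with its usual parameter $\theta$ equal to $1/r$, defines such a network, with probabilities
\begin{equation}\label{eq:ewens}
w_r(n_1,\dots,n_k)=\frac{\prod_i(n_i-1)!\,r^{n_i-1}}{\prod_{j=1}^{n-1}(1+jr)},\qquad r\ge0 .
\end{equation}
We call it the \emph{Ewens network}. For $r=0$ it is the empty network.

\begin{lemma}\label{lem:ewens}
Let $X$ be a cluster network for which every $P_n$ is locally Markov with respect to $L(n)$, and suppose that $f(1,1,1)>0$. Then $X$ is a mixture of one Ewens network and the complete network.
\end{lemma}

\begin{proof}
Consistency gives $f(1^k)=f(1^{k+1})+kf(2,1^{k-1})$. For $k\ge3$, \eqref{eq:pair} gives $f(2,1^{k-1})^2=f(1^{k+1})f(2,2,1^{k-3})$. So $f(1^{k+1})=0$ would imply $f(1^k)=0$, and by induction all $f(1^k)$ are positive.

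Let $\pi$ denote a list of block sizes, with sum $|\pi|$. Apply \eqref{eq:cut} with $|A|=2$, conditioning on the absence of ties between $A$ and $B$. This shows that there are numbers $r_n\in[0,\infty)$ with
\begin{equation}\label{eq:rn}
f(\pi,2)=r_nf(\pi,1,1)\qquad\text{whenever }|\pi|=n .
\end{equation}
Let $\pi'$ run over the ways of adding a node to $\pi$, either to one of its blocks or as a singleton. Consistency gives
\begin{equation}\label{eq:add}
\begin{aligned}
f(\pi,k)&=\textstyle\sum_{\pi'}f(\pi',k)+f(\pi,k+1),\\
f(\pi,1^k)&=\textstyle\sum_{\pi'}f(\pi',1^k)+kf(\pi,2,1^{k-1}).
\end{aligned}
\end{equation}
Take $k=2$ and subtract $r_{n+1}$ times the second equation from the first:
\[
(r_n-r_{n+1})f(\pi,1,1)=f(\pi,3)-2r_{n+1}f(\pi,2,1).
\]
Let $n\ge2$, and change $\pi$ from $1^n$ to $(2,1^{n-2})$. By \eqref{eq:rn}, the left side is multiplied by $r_n$ and the right side by $r_{n+1}$. Hence $(r_n-r_{n+1})^2f(1^{n+2})=0$, and $r_n$ has a common value $r$ for $n\ge2$.

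Induction on $k$ in \eqref{eq:add} now gives
\[
f(\pi,k)=(k-1)!\,r^{k-1}f(\pi,1^k)\qquad\text{whenever }|\pi|\ge2 .
\]
Also $f(1^n)=(1+nr)f(1^{n+1})$ for $n\ge3$. Choose $\lambda>0$ with $f(1^3)=\lambda w_r(1^3)$. Breaking up the blocks one at a time, we see that $D=f-\lambda w_r$ vanishes on every partition of $n\ge3$ nodes whose blocks all have size at most $n-2$.

The function $D$ also satisfies the consistency relations. Thus for $k\ge2$,
\[
D(k,1)=D(k+1,1)+D(k,2)+D(k,1,1)=D(k+1,1).
\]
There are $k+1$ partitions with sizes $(k,1)$, so $f(k,1)$ and $w_r(k,1)$ tend to zero. Hence $D(k,1)=0$ for $k\ge2$, and also $D(1,1)=2D(2,1)+D(1,1,1)=0$. So $D$ vanishes on all partitions with more than one block, and $f(n)=\lambda w_r(n)+1-\lambda$. Finally $w_r(n)=\prod_{j=1}^{n-1}jr/(1+jr)\to0$, which forces $\lambda\le1$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:class}
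For an exchangeable network $X$ on $\mathbb N$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item Every $P_n$ is Markov with respect to the undirected incidence graph.
\item Every $P_n$ is locally Markov with respect to the undirected incidence graph.
\item Either $X$ or its complement is one of the following:
\begin{enumerate}[\rm(a)]
\item an Erd\H{o}s--R\'enyi network;
\item a cluster network with almost surely at most two blocks;
\item a mixture, with weights $\lambda$ and $1-\lambda$, of the Ewens network with parameter $r$ and the complete network, for some $r\ge0$ and $\lambda\in[0,1]$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). If $X$ or its complement is almost surely a cluster network, we have (b) when $f(1,1,1)=0$, and (c) otherwise by Lemma~\ref{lem:ewens}. In the remaining case Lemmas~\ref{lem:support} and~\ref{lem:HC} show that, after complementing if necessary, every $P_n$ has the form \eqref{eq:FS}. Lemma~\ref{lem:gamma} excludes $\gamma=0$, and with it the triangle-free support. So all $P_n$ are positive and Markov, and Theorem~\ref{thm:pos} gives (a).

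Assume (iii). We verify \eqref{eq:cut}, which is trivial in case (a). In a cluster network, $X[A,B]$ determines the blocks that meet both $A$ and $B$. Let $A'\subseteq A$ and $B'\subseteq B$ be the remaining nodes. The cluster networks with the given $X[A,B]$ correspond to the pairs of a partition of $A'$ and a partition of $B'$. If $A'$ or $B'$ is empty, then $X[A]$ or $X[B]$ is determined and there is nothing to prove. Otherwise, in case (b), both $A'$ and $B'$ must be single blocks, so everything is determined. In case (c) the complete network is excluded, and \eqref{eq:ewens} is the product of a function of the partition of $A'$ and a function of the partition of $B'$.
\end{proof}

\begin{example}\label{ex:ewens}
In the Ewens network with $r>0$ the tie probability is $p=r/(1+r)$, and
\begin{align*}
\Prob(X_{12}=X_{13}=1)&=\frac{2r^2}{(1+r)(1+2r)}>p^2,\\
\Prob(X_{12}=X_{34}=1)&=\frac{r^2+6r^3}{(1+r)(1+2r)(1+3r)}>p^2 .
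\end{align*}
The first inequality violates, already on three nodes, the Markov properties of the empty graph and of both Kneser graphs. The second violates that of the bidirected incidence graph. So, apart from the complete graph, the undirected incidence graph is the only one of the six structures that describes this consistent system.

Each marginal is also a limit of positive Frank--Strauss distributions. Indeed, $I(x)=\sum_v\binom{d_v}2-3T(x)$ counts induced $2$-stars, and the distribution proportional to
\[
\ee^{-\kappa I(x)}\prod_v(d_v!\,r^{d_v})^{1/(d_v+1)}
\]
has the form \eqref{eq:FS} and converges to \eqref{eq:ewens} as $\kappa\to\infty$.
\end{example}

Dropping positivity produces nothing new for the undirected Kneser graph. On four nodes this graph consists of three disjoint edges, so its undirected and bidirected Markov properties coincide, and the proof of Proposition~7 in LRS uses the Markov property on four nodes only. Four of the six structures therefore give distinct consistent systems: the empty graph, the complete graph, and both versions of the incidence graph.

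\section{Discussion}\label{sec:disc}

The three structures excluded by LRS behave differently under subsampling. The bidirected Kneser property forces independence only approximately, and only on subnetworks with fewer than about $\log_2n$ nodes. The positive undirected models lose all dependence once they are imposed at two or three consecutive sizes. The Frank--Strauss model does contain consistent families with dependent ties, but they lie on its boundary, where the ties or the non-ties are exactly transitive.

Some questions remain. We have not optimized the constants in Theorem~\ref{thm:bi} or the bound $n\ge8$ in Theorem~\ref{thm:pos}, and we have not determined the exact order of $\Delta(4,n)$. Theorem~\ref{thm:class} covers the global and local Markov properties; we do not know whether the pairwise property \eqref{eq:pair} alone leads to the same list.

\end{document}
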